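\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Db}{\mathrm{D}^{b}}
\DeclareMathOperator{\IGr}{IGr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

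\title{A short proof of Guseva's theorem on the derived category of $\IGr(3,8)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of Guseva's theorem, which provides full Lefschetz exceptional collections of vector bundles on the symplectic Grassmannian $\IGr(3,8)$. The only long exact sequences in the proof are Koszul complexes.
\end{abstract}

\maketitle

\section{Introduction}

A full exceptional collection reduces the study of the derived category of a variety to finitely many objects and the morphisms between them. Beilinson~\cite{Be} found such collections on projective spaces, and Kapranov~\cite{Ka} on Grassmannians and quadrics. Their work led to the conjecture that in characteristic zero every rational homogeneous space has a full exceptional collection of vector bundles.

For the Grassmannians $\IGr(k,2n)$ of isotropic subspaces in a symplectic vector space, the conjecture was proved in stages:
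\begin{itemize}
\item for $k=2$ by Kuznetsov~\cite{Ku};
\item for $\IGr(3,8)$ by Guseva~\cite{G}, and for $\IGr(3,10)$ by Novikov~\cite{N1};
\item for $k=n$ by Fonarev~\cite{F2};
\item for all $k$ and $n$ by Guseva and Novikov~\cite{GN}, who showed that the collections of Kuznetsov and Polishchuk~\cite{KP} are full and consist of vector bundles.
\end{itemize}

This paper concerns the collections of~\cite{G}, which have an additional structure. An exceptional collection is \emph{Lefschetz} with respect to a line bundle $\cL$ if it is divided into blocks so that each block after the first is a subcollection of the $\cL$-twist of its predecessor. It is \emph{rectangular} if the blocks have equal length. For Lefschetz collections on $\IGr(3,2n)$ see also~\cite{N2}.

We work over an algebraically closed field $\Bbbk$ of characteristic zero. Let $(V,\omega)$ be a symplectic space of dimension $8$, let $X=\IGr(3,V)$, and let $\cU$ be the tautological bundle on $X$, with $\cO(1)=\det\cU^\vee$. Put
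\[
A:=\Sigma^{2,1}\cU^\vee(-1),\qquad M:=\Sigma^{3,1}\cU^\vee,
\]
\[
\fE:=(\cO,\ \cU^\vee,\ S^2\cU^\vee,\ \Lambda^2\cU^\vee,\ A(1)),\qquad
\fE':=(A,\ \cO,\ \cU^\vee,\ S^2\cU^\vee,\ \Lambda^2\cU^\vee).
\]
A collection and the triangulated subcategory it generates are denoted by the same symbol, and $\LL$, $\RR$ stand for left and right mutations. We prove the following.

\begin{theorem}[{Guseva, \cite[Theorem~1.2]{G}}]\label{main}
The objects $T:=\LL_{\fE}(M)[-3]$ and $F:=\RR_A(T)$ are $\Sp(V)$-equivariant vector bundles. Each of
\begin{align}
&F,\ \fE,\ F(1),\ \fE(1),\ \fE(2),\ \fE(3),\ \fE(4),\ \fE(5),\label{F1}\\
&T,\ \fE',\ T(1),\ \fE'(1),\ \fE'(2),\ \fE'(3),\ \fE'(4),\ \fE'(5)\label{T1}
\end{align}
is a full Lefschetz collection of $32$ vector bundles with respect to $\cO(1)$. Each of
\begin{align}
&F,\ \fE,\ \fE(1),\ \fE(2),\ F(3),\ \fE(3),\ \fE(4),\ \fE(5),\label{F3}\\
&T,\ \fE',\ \fE'(1),\ \fE'(2),\ T(3),\ \fE'(3),\ \fE'(4),\ \fE'(5)\label{T3}
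\end{align}
is a full rectangular Lefschetz collection of $32$ vector bundles with respect to $\cO(3)$.
\end{theorem}

The proof in~\cite{G} builds a morphism between two staircase complexes (in the sense of~\cite{F1}) and analyzes two truncations of the resulting bicomplex. We replace this by the formula
\[
T\cong(\Lambda^3\cU^\perp\wedge V)\big/(\omega\wedge\Lambda^2\cU^\perp),
\]
in which numerator and denominator are subbundles of $\Lambda^4V\otimes\cO$. That $T$ is a quotient of this shape, and the list of its four composition factors, can be found in~\cite[Lemma~6.1]{G} and its proof, where they are derived from the bicomplex. Our observation is that the argument can be run backwards. If one starts from the quotient, its composition factors identify it with $T$, give the one delicate orthogonality, and yield Guseva's mutation formula relating $T$ to $T(-2)$. A single application of the Borel--Bott--Weil theorem then supplies all the $\Ext$-groups needed.

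For fullness, \cite{G} uses Kuznetsov's collection on $\IGr(2,8)$ and a specially arranged collection on a partial flag variety. We use instead the line bundles on the variety of isotropic flags of type $(1,2,3)$, whose direct images generate $\Db(X)$, as in B\"ohning~\cite[Section~3.3]{Bo}. We also use the relations coming from exterior powers of $\cU^\perp/\cU$. The idea of combining such relations with staircase complexes is due to Novikov~\cite{N1}; we rely for this attribution on Cattani~\cite[Section~5]{C}, who carries the method out on $\IGr(3,9)$ in nine steps. What we add is an indexing by triples of integers, which turns the generation process into one short induction (Proposition~\ref{pairs}). No result of \cite{G,GN,N1,N2,C} is assumed.

Section~\ref{sec:prelim} recalls the standard tools. Section~\ref{sec:rect} contains the cohomology computation. In Section~\ref{sec:nonrect} we describe $T$ and $F$ and show that the four collections are exceptional, and in Section~\ref{sec:full} we show that they are full.

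\section{Preliminaries}\label{sec:prelim}

\subsection{Mutations}

We use the following facts from~\cite{B}. Let $\cA\subset\Db(X)$ be generated by an exceptional collection, and let $\cA^\perp$ and ${}^\perp\cA$ be its right and left orthogonals, so that $\Ext^\bullet(\cA,\cA^\perp)=\Ext^\bullet({}^\perp\cA,\cA)=0$. Every object $G$ fits into a functorial triangle $G'\to G\to\LL_\cA(G)$ with $G'\in\cA$ and $\LL_\cA(G)\in\cA^\perp$. The functor $\LL_\cA$ kills $\cA$, is the identity on $\cA^\perp$, and restricts to an equivalence ${}^\perp\cA\to\cA^\perp$. For an exceptional object $E$ one sets
\[
\RR_E(G)=\Cone\big(G\to\Ext^\bullet(G,E)^\vee\otimes E\big)[-1].
\]

Mutations of an exceptional collection are exceptional and generate the same subcategory. Moreover, $(E_1,\dots,E_m)$ is exceptional, or exceptional and full, if and only if $(E_m\otimes\omega_X,E_1,\dots,E_{m-1})$ is. We call this operation and its inverse \emph{rotations}. In our case $\dim X=12$ and $\omega_X\cong\cO(-6)$.

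We write $G\equiv H \bmod\cA$ if $G$ and $H$ are isomorphic in $\Db(X)/\cA$. Since $\LL_\cA$ factors through this quotient,
\begin{equation}\label{unique}
G\equiv H\bmod\cA\quad\text{and}\quad G,H\in\cA^\perp\qquad\Longrightarrow\qquad G\cong H.
\end{equation}
We say that $G$ is \emph{built from} a list of objects if it is an iterated extension of them in $\Db(X)$, each entry of the list being used once.

\subsection{Koszul complexes}

Let $\cU^\perp\subset V\otimes\cO$ be the $\omega$-orthogonal of $\cU$, so that $(V\otimes\cO)/\cU^\perp\cong\cU^\vee$. The bundle $\cS:=\cU^\perp/\cU$ is symplectic of rank $2$. We have
\[
\Lambda^2\cS\cong\cO,\qquad \Lambda^2\cU\cong\cU^\vee(-1),\qquad \Lambda^2\cU^\vee\cong\cU(1),\qquad \cU\otimes\cU^\vee\cong\cO\oplus A.
\]
For each $n\ge1$ there are exact Koszul complexes
\begin{gather}
0\to\Lambda^n\cU^\perp\to\Lambda^nV\otimes\cO\to\Lambda^{n-1}V\otimes\cU^\vee\to\dots\to S^n\cU^\vee\to0,\label{koszul}\\
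0\to S^n\cU\to S^{n-1}\cU\otimes\cU^\perp\to\dots\to\Lambda^n\cU^\perp\to\Lambda^n\cS\to0.\notag
\end{gather}
Substituting the first into the terms of the second, we see that
\begin{equation}\label{wedgeS}
\Lambda^n\cS\ \text{ is built from }\ \Lambda^{n-i-j}V\otimes S^i\cU^\vee\otimes S^j\cU\,[j-i],\qquad i,j\ge0,\quad i+j\le n.
\end{equation}
In particular, $\cS$ is built from $\cU[1]$, $V\otimes\cO$ and $\cU^\vee[-1]$.

\subsection{The Borel--Bott--Weil theorem}

Equivariant coherent sheaves on $X$ are vector bundles and correspond to representations of a parabolic subgroup of $\Sp(V)$. Hence they have well-defined composition factors. The irreducible ones are the bundles $\Sigma^\gamma\cU^\vee\otimes S^c\cS$, where $\gamma\in\ZZ^3$ is non-increasing and $c\ge0$.

\begin{theorem}[\cite{Bott}]\label{bbw}
Let $\rho=(4,3,2,1)$ and $x=(\gamma_1,\gamma_2,\gamma_3,0)+\rho$. The bundle $\Sigma^\gamma\cU^\vee$ is acyclic unless $|x_1|,|x_2|,|x_3|$ are distinct and at least $2$. In the latter case let $w$ be the signed permutation making $x$ positive and decreasing. Then the cohomology of $\Sigma^\gamma\cU^\vee$ is the irreducible representation of $\Sp(V)$ with highest weight $w(x)-\rho$, placed in degree equal to the length of $w$.
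\end{theorem}

\section{The cohomology computation and the rectangular part}\label{sec:rect}

\begin{lemma}\label{ext}
\textup{(i)} The collection $(\fE,M)$ is exceptional.

\textup{(ii)} Let $P,Q$ be members of $(\fE,M)$ and let $1\le k\le3$. If $k\le2$, assume that $(P,Q)\ne(M,M)$. Then $\Ext^\bullet(P(k),Q)=0$, with the single exception $\Ext^\bullet(M(1),A(1))=\Bbbk[-3]$.
\end{lemma}

\begin{proof}
Write $P=\Sigma^\alpha\cU^\vee$ and $Q=\Sigma^\beta\cU^\vee$, where $\alpha$ and $\beta$ are partitions contained in $(3,1)$. By the Littlewood--Richardson rule, every summand $\Sigma^\gamma\cU^\vee$ of $P^\vee\otimes Q$ satisfies
\[
-1\le\gamma_2\le1,\qquad -3\le-\alpha_1\le\gamma_3\le0,\qquad \gamma_1+\gamma_2+\gamma_3=|\beta|-|\alpha|.
\]
Suppose that $\Sigma^\gamma\cU^\vee(-k)$ is not acyclic. By Theorem~\ref{bbw}, the numbers $x_2=\gamma_2+3-k$ and $x_3=\gamma_3+2-k$ have distinct absolute values, both at least $2$.

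If $k=0$, then $-1\le x_3\le2$, so $\gamma_3=0$ and $\gamma$ is a partition. When $|\alpha|\ge|\beta|$ this forces $\gamma=0$. That summand occurs only for $P=Q$, and then once. This proves (i).

If $k=3$, then $|x_2|\le1$, a contradiction. If $k=1$, then $1\le x_2\le3$ and $-2\le x_3\le1$, so $(x_2,x_3)=(3,-2)$. If $k=2$, then $0\le x_2\le2$ and $-3\le x_3\le0$, so $(x_2,x_3)=(2,-3)$. In the last two cases $\gamma=(\gamma_1,1,-3)$, whence $P=M$ and $|\beta|=\gamma_1+2\ge3$. As $Q\ne M$, we get $Q=A(1)$ and $\gamma=(1,1,-3)$, a summand of multiplicity one. For $k=1$ it has $x=(4,3,-2,1)$ and contributes $\Bbbk[-3]$. For $k=2$ it has $x=(3,2,-3,1)$ and is acyclic.
\end{proof}

\begin{corollary}\label{rect}
\textup{(i)} The collections $(\fE,\fE(1),\dots,\fE(5))$ and $(\fE',\fE'(1),\dots,\fE'(5))$ are exceptional.

\textup{(ii)} The bundle $M$ is right orthogonal to $\fE(1),\dots,\fE(4)$ and to $\fE'(5)$.
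\end{corollary}

\begin{proof}
By Serre duality $\Ext^\bullet(P(k),Q)$ is dual, up to a shift, to $\Ext^\bullet(Q(6-k),P)$. So Lemma~\ref{ext} also covers $k=4,5$. It shows that the first collection is exceptional, and that the only member of $\fE(1),\dots,\fE(5)$ with a nonzero $\Ext$ to $M$ is $A(6)$. The second collection is a rotation of the first.
\end{proof}

\section{The non-rectangular part}\label{sec:nonrect}

We first record what follows formally from the definition of $T$.

\begin{lemma}\label{formal}
The object $T$ is exceptional and right orthogonal to $\fE,\fE(1),\dots,\fE(4),\fE'(5)$. Moreover, $\Ext^\bullet(T,A)=\Bbbk$ and $\Ext^\bullet(T(3),T)=0$.
\end{lemma}

\begin{proof}
Since $(\fE,M)$ is exceptional, $T$ is an exceptional object of $\fE^\perp$. It is built from $M[-3]$ and an object of $\fE$, so Corollary~\ref{rect} gives the other orthogonalities, and Lemma~\ref{ext}(ii) with $k=3$ gives $\Ext^\bullet(T(3),T)=0$. Finally, $A\in\fE(-1)\subset\fE^\perp$, so $\Ext^\bullet(T,A)=\Ext^\bullet(M[-3],A)=\Bbbk$.
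\end{proof}

\subsection{An explicit bundle}

The subbundle $\cU^\perp$ induces a filtration of $\Lambda^4V\otimes\cO$ with successive factors
\begin{equation}\label{filtration}
\Lambda^4\cU^\perp,\qquad \Lambda^3\cU^\perp\otimes\cU^\vee,\qquad \Lambda^2\cU^\perp\otimes\Lambda^2\cU^\vee,\qquad \cU^\perp(1).
\end{equation}
Let $K=\Lambda^3\cU^\perp\wedge V$ be the subbundle formed by the first two. Identify $V$ with $V^\vee$ and regard $\omega$ as an element of $\Lambda^2V$. Its image in $\Lambda^2\cU^\vee$ vanishes because $\cU$ is isotropic, so $\omega$ is a section of $\cU^\perp\wedge V$. Therefore $\omega\wedge\Lambda^2\cU^\perp\subset K$. The map $\omega\wedge-\colon\Lambda^2V\to\Lambda^4V$ is injective, since $\omega^2\wedge-\colon\Lambda^2V\to\Lambda^6V$ is the Lefschetz isomorphism. We obtain an exact sequence of equivariant vector bundles, which defines $T_0$:
\[
0\to\Lambda^2\cU^\perp\xrightarrow{\ \omega\wedge-\ }K\to T_0\to0.
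\]

\begin{lemma}\label{T0}
\textup{(i)} We have $T_0\equiv M[-3]\bmod\langle\fE,\fE(1)\rangle$.

\textup{(ii)} The composition factors of $T_0$ are $\cS(-1)$, $\cU^\vee(-1)$, $S^2\cU^\vee\otimes\cS(-1)$ and $A$.
\end{lemma}

\begin{proof}
(i) By~\eqref{koszul}, the bundles $\Lambda^2\cU^\perp$ and $\cU^\perp(1)$ lie in $\langle\fE,\fE(1)\rangle$, as does $\Lambda^4V\otimes\cO$. So \eqref{filtration} gives $T_0\equiv K\equiv\Lambda^2\cU^\perp\otimes\Lambda^2\cU^\vee[-1]$. Tensoring~\eqref{koszul} for $n=2$ with $\Lambda^2\cU^\vee$, we get
\[
0\to\Lambda^2\cU^\perp\otimes\Lambda^2\cU^\vee\to\Lambda^2V\otimes\Lambda^2\cU^\vee\to V\otimes\big(A(1)\oplus\cO(1)\big)\to M\oplus\cU^\vee(1)\to0.
\]
Hence $\Lambda^2\cU^\perp\otimes\Lambda^2\cU^\vee\equiv M[-2]$.

(ii) The bundle $\cU^\perp$ is an extension of $\cS$ by $\cU$. So in the Grothendieck group of equivariant bundles
\begin{align}
\Lambda^2\cU^\perp&=\cU^\vee(-1)+\cU\otimes\cS+\cO,\notag\\
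\Lambda^3\cU^\perp&=\cO(-1)+\cU^\vee\otimes\cS(-1)+\cU,\label{wedge3}\\
\Lambda^4\cU^\perp&=\cS(-1)+\cU^\vee(-1),\notag\\
\Lambda^3\cU^\perp\otimes\cU^\vee&=\cU^\vee(-1)+S^2\cU^\vee\otimes\cS(-1)+\cU\otimes\cS+\cO+A.\notag
\end{align}
The class of $T_0$ is the sum of the last two lines minus the first.
\end{proof}

Set $\cC:=\langle\fE'(-2),\fE'(-1)\rangle$.

\begin{lemma}\label{factors}
The bundles $\cS(-1)$ and $\cU^\vee(-1)$ lie in $\cC$. The bundle $S^2\cU^\vee\otimes\cS(-1)$ is built from $M(-2)[1]$, $A[-1]$ and objects of $\cC$.
\end{lemma}

\begin{proof}
Recall that $\cS$ is built from $\cU[1]$, $V\otimes\cO$, $\cU^\vee[-1]$. As $\cU\cong\Lambda^2\cU^\vee(-1)\in\fE'(-1)$, the first claim follows. Likewise $S^2\cU^\vee\otimes\cS(-1)$ is built from
\[
\big(M(-2)\oplus\cU^\vee(-1)\big)[1],\qquad V\otimes S^2\cU^\vee(-1),\qquad \big(S^3\cU^\vee(-1)\oplus A\big)[-1],
\]
so it remains to check that $S^3\cU^\vee(-1)\in\cC$. We have $\cU^\vee\otimes\cS\in\fE'$, because $\cU^\vee\otimes\cU\cong\cO\oplus A$ and $\cU^\vee\otimes\cU^\vee\cong S^2\cU^\vee\oplus\Lambda^2\cU^\vee$. Hence $\Lambda^3\cU^\perp\in\fE'(-1)$ by~\eqref{wedge3}. Now~\eqref{koszul} for $n=3$ gives $S^3\cU^\vee\in\langle\fE'(-1),\fE'\rangle$.
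\end{proof}

\subsection{Exceptionality}

\begin{proposition}\label{TF}
We have $T\cong T_0$, and there is an exact sequence of equivariant vector bundles $0\to F\to T\to A\to0$. The bundle $T$ is right orthogonal to $\fE',\fE'(1),\dots,\fE'(5)$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{T0}(ii) and~\ref{factors}, the bundle $T_0$ lies in the subcategory generated by $M(-2)$, $\cC$ and $A$, hence in the one generated by $M(-2),\fE(-3),\fE(-2),\fE(-1)$. So $T_0\in\langle\fE,\fE(1)\rangle^\perp$ by Corollary~\ref{rect}. The same holds for $T$ by Lemma~\ref{formal}. Since $T_0\equiv M[-3]\equiv T$ modulo $\langle\fE,\fE(1)\rangle$, we get $T\cong T_0$ from~\eqref{unique}.

By Lemma~\ref{formal}, $F$ is the shifted cone of a nonzero morphism $T\to A$. This morphism is equivariant, because $\Sp(V)$ acts trivially on the one-dimensional space $\Hom(T,A)$. It is surjective, because $A$ is irreducible. Thus $F$ is its kernel, an equivariant vector bundle.

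In view of Lemma~\ref{formal}, it remains to prove that $\Ext^\bullet(A,T)=0$. The composition factors of $F$ are the three bundles of Lemma~\ref{factors}, so $F$ is built from $M(-2)[1]$, $A[-1]$ and objects of $\cC$. By Corollary~\ref{rect} we have $\Ext^\bullet(A,\cC)=0$ and, since $A(2)\in\fE(1)$, also $\Ext^\bullet(A,M(-2))=0$. Hence $\Ext^\bullet(A,F)=\Bbbk[-1]$. The extension $0\to F\to T\to A\to0$ does not split, as $T$ is exceptional. So the connecting map $\Hom(A,A)\to\Ext^1(A,F)$ is an isomorphism, and $\Ext^\bullet(A,T)=0$.
\end{proof}

\begin{corollary}\label{period}
We have $\LL_\cC(T)\cong T(-2)[4]$.
\end{corollary}

\begin{proof}
The subcategory $\langle\cC,A\rangle$ is generated by an exceptional collection and contains $\fE(-2)$. Modulo this subcategory, Lemmas~\ref{T0}(ii) and~\ref{factors} and the definition of $T$ give
\[
\LL_\cC(T)\equiv T\equiv M(-2)[1]\equiv T(-2)[4].
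\]
By Proposition~\ref{TF}, the object $T(-2)$ lies in $\langle\cC,A\rangle^\perp$. So does $\LL_\cC(T)$, because both $T$ and $\cC$ lie in $A^\perp$. Apply~\eqref{unique}.
\end{proof}

\subsection{The four collections}

\begin{proposition}\label{four}
The collections \eqref{F1}--\eqref{T3} are exceptional. If one of them is full, then all are.
\end{proposition}

\begin{proof}
By Proposition~\ref{TF}, the bundle $T$ is right orthogonal to $\fE',\dots,\fE'(5)$, so $T(3)$ is right orthogonal to $\fE'(3),\dots,\fE'(8)$. By Serre duality, $T(3)$ is then left orthogonal to $\fE',\fE'(1),\fE'(2)$. Together with Lemma~\ref{formal} and Corollary~\ref{rect}(i), this shows that~\eqref{T3} is exceptional.

By Corollary~\ref{period}, mutating $T(3)$ to the left through $\langle\fE'(1),\fE'(2)\rangle$ turns~\eqref{T3} into~\eqref{T1}, up to a shift. In~\eqref{T1} and in~\eqref{T3}, mutate both pairs of the form $(T(j),A(j))$ to $(A(j),F(j))$, and then rotate the first member $A$ to the end, where it becomes $A(6)$. The results are~\eqref{F1} and~\eqref{F3}.
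\end{proof}

\section{Fullness}\label{sec:full}

Rotate the last member $\Lambda^2\cU^\vee(5)$ of~\eqref{T1} to the front, where it becomes $\cU$. Let $\cD$ be the subcategory generated by the resulting collection. We have to show that $\cD=\Db(X)$.

\subsection{Some objects of $\cD$}

For $i,j\ge0$ put $W_{i,j}:=\Sigma^{i,0,-j}\cU^\vee$. Thus
\[
W_{i,0}=S^i\cU^\vee,\qquad W_{0,j}=S^j\cU,\qquad W_{1,1}=A,\qquad W_{2,1}=M(-1).
\]

\begin{lemma}\label{corner}
Let $p,q\ge0$ with $p+q\ge2$, and let $k\in\ZZ$. If $W_{i,j}(k)\in\cD$ for all $(i,j)\ne(p,q)$ with $i+j\le p+q$, then $W_{p,q}(k)\in\cD$.
\end{lemma}

\begin{proof}
Let $n=p+q$. The bundle $\Lambda^n\cS(k)$ is either $\cO(k)=W_{0,0}(k)$ or zero, so it lies in $\cD$. By Pieri's rule, $S^i\cU^\vee\otimes S^j\cU\cong\bigoplus_{t=0}^{\min(i,j)}W_{i-t,j-t}$. So~\eqref{wedgeS} shows that $\Lambda^n\cS(k)$ is built from shifts of the bundles $W_{i,j}(k)$ with $i+j\le n$, among which $W_{p,q}(k)$ occurs exactly once.
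\end{proof}

\begin{lemma}\label{start}
The category $\cD$ contains $W_{i,j}(k)$ for $i+j\le2$ and $0\le k\le5$. It also contains $W_{2,1}(k)$ for $1\le k\le5$.
\end{lemma}

\begin{proof}
For $0\le k\le5$ the bundles $\cU(k)$, $A(k)$, $\cO(k)$, $\cU^\vee(k)$, $S^2\cU^\vee(k)$ are among the generators of $\cD$, and Lemma~\ref{corner} adds $W_{0,2}(k)$. By Corollary~\ref{period}, we have $T(k+2)\in\langle T(k),\fE'(k),\fE'(k+1)\rangle$. Starting from $T$ and $T(1)$, we get $T(k)\in\cD$ for $0\le k\le4$. For these $k$ we also have $\fE(k)\subset\cD$, so $W_{2,1}(k+1)=M(k)\in\cD$.
\end{proof}

\subsection{Proof of fullness}

Let $Y$ be the variety of isotropic flags $U_1\subset U_2\subset U_3\subset V$ with $\dim U_r=r$, and let $\cU_r$ be its tautological bundles. The projection $\pi\colon Y\to X$ is the bundle of complete flags in $\cU$. Put $L_r=(\cU_r/\cU_{r-1})^\vee$, where $\cU_0=0$, and for $a,b,c\in\ZZ$ define
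\[
\Phi_{a,b,c}:=R\pi_*\big(L_1^{a-1}\otimes L_2^{b}\otimes L_3^{c+1}\big).
\]
The relative Borel--Bott--Weil theorem for $\mathrm{GL}_3$ (see~\cite[Section~4.1]{W}) says that $\Phi_{a,b,c}=0$ if two of the indices coincide, that permuting the indices changes $\Phi_{a,b,c}$ only by a shift, and that
\begin{equation}\label{triple}
\Phi_{k+i+1,\,k,\,k-j-1}\cong W_{i,j}(k)\qquad\text{for }i,j\ge0.
\end{equation}

\begin{definition}
An unordered pair of integers $\{b,c\}$ is \textbf{good} if $\Phi_{a,b,c}\in\cD$ for all $a\in\ZZ$.
\end{definition}

By symmetry, $\Phi_{a,b,c}\in\cD$ whenever some two of its indices form a good pair. To prove that a pair is good, \emph{it suffices to check eight consecutive values of $a$}. Indeed, $L_1$ is the pullback of $\cO_{\PP(V)}(1)$, and any eight consecutive powers of this line bundle generate $\Db(\PP(V))$, by~\cite{Be}.

\begin{proposition}\label{pairs}
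Every pair $\{k,l\}$ with $0\le k\le l\le5$ is good.
\end{proposition}

\begin{proof}
We argue by induction on $d=l-k$, the case $d=0$ being trivial. We read off the objects $\Phi_{a,k,l}$, up to shifts, from~\eqref{triple}. For $d=1$ and $a=k-3,\dots,k+4$ they are
\[
W_{0,2}(k),\quad W_{0,1}(k),\quad W_{0,0}(k),\quad 0,\quad 0,\quad W_{0,0}(l),\quad W_{1,0}(l),\quad W_{2,0}(l).
\]
For $d=2$ and $a=k-2,\dots,k+5$ they are
\[
W_{1,1}(k),\quad W_{1,0}(k),\quad 0,\quad W_{0,0}(k+1),\quad 0,\quad W_{0,1}(l),\quad W_{1,1}(l),\quad W_{2,1}(l).
\]
All of these lie in $\cD$ by Lemma~\ref{start}.

Now let $d\ge3$, so that $k\le2$ and $l\ge3$. By the induction hypothesis, the pairs
\begin{equation}\label{known}
\{k,b\}\ \text{ with }\ 0\le b<l\qquad\text{and}\qquad\{b,l\}\ \text{ with }\ k<b\le5
\end{equation}
are good. Hence $\Phi_{a,k,l}\in\cD$ for $0\le a\le5$, and it is enough to treat $a=-1$ and $a=6$.

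For $a=-1$ we need $W_{p,q}(k)\in\cD$, where $(p,q)=(d-1,k)$ and $p+q=l-1\ge2$. Any other $(i,j)$ with $i+j\le p+q$ has $i<p$ or $j<q$, that is, $k+i+1<l$ or $k-j-1\ge0$. In either case two indices of $\Phi_{k+i+1,k,k-j-1}$ form a pair from~\eqref{known}, so $W_{i,j}(k)\in\cD$. Thus Lemma~\ref{corner} applies.

For $a=6$ we need $W_{p,q}(l)\in\cD$, where $(p,q)=(5-l,d-1)$ and $p+q=4-k\ge2$. This time $i<p$ means $l+i+1\le5$, and $j<q$ means $l-j-1>k$. Again~\eqref{known} gives $W_{i,j}(l)\in\cD$, and Lemma~\ref{corner} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
By Propositions~\ref{TF} and~\ref{four}, the objects $T$ and $F$ are equivariant vector bundles and the four collections are exceptional. Their Lefschetz block structure is visible from the way they are written. It remains to show that $\cD=\Db(X)$.

The variety $Y$ is the tower of projectivizations of $V$, $\cU_1^\perp/\cU_1$ and $\cU_2^\perp/\cU_2$. These have ranks $8$, $6$, $4$, and the relative hyperplane bundles are $L_1$, $L_2$, $L_3$. By Orlov's theorem~\cite{O}, the derived category of the projectivization of a bundle of rank $r$ is generated by the pullbacks from the base, twisted by any $r$ consecutive powers of the relative hyperplane bundle. Hence $\Db(Y)$ is generated by the line bundles
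\[
L_1^{a-1}\otimes L_2^b\otimes L_3^{c+1},\qquad a\in\ZZ,\quad 0\le b\le5,\quad 1\le c\le4.
\]
Their direct images lie in $\cD$ by Proposition~\ref{pairs}, so $R\pi_*(\Db(Y))\subset\cD$. Since $G\cong R\pi_*\pi^*G$ for every $G\in\Db(X)$, we conclude that $\cD=\Db(X)$.
\end{proof}

\end{document}
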